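# Density deficit, system-wide avalanches and exact exponents in the decorrelated Abelian Manna Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the substrate of the two-dimensional Abelian Manna Model (AMM) is rearranged between avalanches, simulations show new exponents, a crossover and a reduced particle density. We prove that a density deficit, if it persists in large systems, determines the scaling. A deficit in the mean density forces the area exponents $D_a=2$ and $\tau_a=1$, where $1.80$ and $1.10$ were measured. If the deficit holds across the whole profile, then also $D=2$ and $\tau=1$, a finite fraction of avalanches is system-wide, and simple scaling fails for every choice of exponents. The persistence of the deficit itself is not proved.

## I. INTRODUCTION

In a self-organised critical sandpile, each avalanche runs over the particles left by its predecessors. In the Abelian Manna Model [1,2] this substrate is anti-correlated and hyperuniform [3,4]. Whether the correlations matter can be tested by erasing them between avalanches. Early tests in one dimension redistributed the particles uniformly and reached conflicting conclusions [5,6].

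Chen, Huynh and Pruessner [7] performed the test on a cylinder of linear size $L$, using rearrangements that preserve the density profile. They found new exponents, listed in Table I. They also found a crossover from a Manna-like power law, extending to sizes $s\propto L^{0.72}$, to a flatter one. Finally, the substrate was unusually dilute, and they suggested that it is held in a subcritical state.

To our knowledge none of these findings has been derived. Recent rigorous work treats models without rearrangement. It includes exact sampling of the AMM [8], its mixing time on an interval [9], and avalanche tail bounds for one-dimensional activated random walk [10].

The present work asks *what a subcritical substrate implies for the avalanches*. Intense activity restores the local density to its critical value, so a dilute substrate can only be maintained by avalanches that topple each site a few times. As the mean avalanche size is of order $L^2$, they must then cover much of the lattice. We turn this into two inequalities for the models of Ref. [7]. Given the deficit, they yield exact exponents, prove that simple scaling is broken, and correct both the reported area exponents and the growth of the Manna regime.

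The models are defined in Sec. II, and the results are derived in Sec. III and discussed in Sec. IV. We conclude in Sec. V. The supporting estimates are proved in Appendix A.

## II. MODEL

### A. Abelian Manna Model

Site $i$ of a square lattice holds $z(i)$ particles. A site with $z(i)\ge2$ topples, sending two particles to independently chosen neighbours. Particles crossing an open boundary are lost. When no site can topple, a particle is added at a uniformly chosen site, the *seed*. The size $s$ of the ensuing avalanche counts topplings. Its area $a\le 2s+1$ counts the sites receiving a particle.

We use half-topplings [11]. Each site has a stack of independent uniform directions and a parity. A *move* sends one particle in the next unread direction and flips the parity. A site is stable if it is empty, or has one particle and even parity. A move is *legal* at an unstable site and *admissible* at any non-empty site. From even parities, legal moves in any order reproduce the AMM. We write $u(i)$ for the number of moves at $i$, so that $\sum_i u(i)=2s$.

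The *least action principle* states that a legal sequence makes no more moves at any site than an admissible stabilising sequence, even one started with extra particles. Indeed, at the first violation the site would have the same parity as at the end of the admissible sequence and no more particles, so it would be stable. It applies to any square within a larger lattice, if the particles that have entered the square are counted as added.

Let $Af(i)=f(i)-\frac14\sum_{j\sim i}f(j)$, with $f=0$ beyond open boundaries. Let $G=A^{-1}$ and $(f,g)=\sum_i f(i)g(i)$. Positive constants $c,C$ may change between lines and never depend on $L$. A quantity is *negligible* if it decays faster than every power of $L$.

### B. Boundary conditions and decorrelation

The lattice is an $L\times L$ cylinder, open in $x$ and periodic in $y$. Sites of equal $x$ form a *ring*. After every driving step, one of the operations of Ref. [7] is applied.

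**Twisting** rotates each ring by an independent uniform amount.

**Swapping** applies one uniform permutation of $y$ to all rings.

**Grinding** performs both of these in succession.

**Shuffling** uses a fixed number of separately driven cylinders. Independently for each $x$, it permutes their rings uniformly.

Let $\Pi$ denote the average around each ring or, for shuffling, the average over the cylinders. Every operation preserves $\Pi z$. Given the input of the last rearrangement, the density of a $k\times k$ square is an average of $k$ variables in $[0,1]$. These are either independent or sampled without replacement, so Hoeffding's inequality [12] gives
$$
\Pr\big(\text{density of } z-\text{density of }\Pi z>\varepsilon\big)\le e^{-2\varepsilon^2k}. \tag{1}
$$

Brackets $\langle\cdot\rangle$ refer to any stationary state, and $\zeta$ is the overall density. Particle balance gives $A\Pi\langle u\rangle=L^{-2}$, and hence the known sum rule [7]
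$$
\Pi\langle u\rangle=\frac{2x(L+1-x)}{L^2},\qquad \langle s\rangle=\frac{(L+1)(L+2)}{6}. \tag{2}
$$

### C. Reference density

Let $\pi_b$ be the stationary law of the *original* AMM on an open square of side $b$. Divide the square into $m^2$ equal *cells*, and call the concentric square of side $b/2$ its *core*. Define
$$
\zeta_c=\sup\Big\{\rho:\ \text{for every } m,\ \lim_{b\to\infty}\pi_b(\text{some cell has density}<\rho)=0\Big\}, \tag{3}
$$
with $b$ divisible by $m$. This is the bulk density of the original model. Simulations show a flat profile [4] and give $\zeta_c\approx0.717$ [13]. The proofs use only definition (3).

## III. RESULTS

Two lemmas, proved in Appendix A, supply the input from the toppling dynamics. An *inflow* $h$ into a square means that $h$ particles are added through each edge entering it.

**Lemma 1.** Fix $\varepsilon>0$, and let $\ell$ be the least odd integer above $(\ln L)^4$. Start from any stable configuration and any seed. Outside an event of negligible probability, at every moment of the avalanche, each $\ell\times\ell$ square in which more than $\ell^{10}$ moves have been made has density at least $\zeta_c-\varepsilon$.

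**Lemma 2.** For each $\varepsilon>0$ there is an $m$ such that the following holds for large $b$ divisible by $4m$. Let a square of side $b$ have at most two particles per site and density at most $\zeta_c-\varepsilon$ in every cell. Stabilise it with an inflow $h\in[b^{9/4},b^{5/2}]$. With probability at least $1-Ce^{-b^{1/3}}$, no directed edge starting in the core is used more than $h-b$ times.

We also use the crude bound (A3). It makes every moment of $u$ at most polynomial in $L$, so events of negligible probability do not affect moments.

### A. Moment analysis

The exponents are defined through $\langle s^n\rangle\sim L^{D(1+n-\tau)}$ and $\langle a^n\rangle\sim L^{D_a(1+n-\tau_a)}$ for $n=1,2,\dots$

**Theorem 1.** Fix $\delta>0$. For each of the four operations and all large $L$,
$$
\langle\zeta\rangle\le\zeta_c-\delta\quad\Longrightarrow\quad\langle a\rangle\ge \frac{L^2}{(\ln L)^{41}}. \tag{4}
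$$

Since $\langle a\rangle^n\le\langle a^n\rangle\le L^{2n}$, a persistent *mean deficit* gives $D_a=2$ and $\tau_a=1$.

*Proof.* We balance an energy that measures how far the substrate lies below $\kappa=\zeta_c-\delta/2$. It is an $H^{-1}$ distance, of the kind used for nonlinear diffusion [14]. For shuffling, all sums run over all cylinders, which only changes constants.

*Smoothing.* Extend functions by odd reflection in $x=0$ and $x=L+1$. Let $Sf(i)$ be the average of $f$ over the $\ell\times\ell$ square $B_i$ centred at $i$. The matrix $S$ is symmetric, has non-negative entries and row sums at most one, and commutes with $A$ and $\Pi$.

Let $e_i$ be the indicator of $i$, and put $g=S(e_j-e_i)$ for neighbours $i,j$. Then $(g,f)$ is an average of $\ell^2$ gradients of $f$, with each edge occurring at most twice. Hence $(g,f)^2\le8\ell^{-2}(f,Af)$, and taking $f=Gg$ gives
$$
(g,Gg)\le 8/\ell^2. \tag{5}
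$$

*Energy.* Define
$$
E(\rho)=\max_{w\ge0}\big\{2(w,\kappa-\rho)-(w,Aw)\big\}.
$$
The maximiser satisfies $Aw\ge\kappa-\rho$, with equality where $w>0$. Where $w=0$ we have $Aw\le0$. Thus
$$
\kappa-\rho\le Aw\le(\kappa-\rho)_+ . \tag{6}
$$
At any other $w'\ge0$, the objective is at most $E(\rho)-(w'-w,A(w'-w))$. Completing the square gives, for every $g$,
$$
E(\rho+g)\le E(\rho)-2(w,g)+(g,Gg). \tag{7}
$$
Moreover $E$ is convex and invariant under the symmetries over which $\Pi$ averages. Therefore $E(\Pi\rho)\le E(\rho)$.

*Balance.* Let $z$ be the configuration before driving, $z_t$ that after the seed and $t$ moves, and $z'$ the final one. Put
$$
\rho_*=S\Pi z,\qquad \rho_t=\rho_*+S(z_t-z),
$$
with maximisers $w_*$ and $w_t$. The final $\rho_t$ satisfies $\Pi\rho_t=S\Pi z'$, which has the same law as $\rho_*$ by stationarity. The expected total change of $E$ is therefore non-negative.

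By (7), the seed changes $E$ on average by at most $-2L^{-2}(w_*,S1)+C\ln L$. A move from $X_t$ changes $z_t$ on average by $-Ae_{X_t}$. By (5)–(7), it changes $E$ on average by at most $2[S(\kappa-\rho_t)_+](X_t)+8/\ell^2$. Summing over the $2s$ moves,
$$
\frac{\langle(w_*,S1)\rangle}{L^2}\le\Big\langle\sum_t[S(\kappa-\rho_t)_+](X_t)\Big\rangle+\frac{8\langle s\rangle}{\ell^2}+C\ln L. \tag{8}
$$

*The right-hand side.* We always have $\rho_t\ge-1$, so $(\kappa-\rho_t)_+\le2$. By (2), moves within $2\ell$ of the open ends contribute at most $C\ell^2$.

Away from the ends, write $\rho_t=Sz_t-(Sz-S\Pi z)$ and apply Lemma 1 and (1) with $\varepsilon=\delta/4$. Outside an event of negligible probability, $\rho_t(i)\ge\kappa$ once $B_i$ has seen more than $\ell^{10}$ moves. Each square thus contributes at most $2(\ell^{10}+1)/\ell^2$, and at most $\ell^2a$ squares see any move. The right-hand side of (8) is at most $C\ell^{10}\langle a\rangle+o(L^2)$.

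*The left-hand side.* Let
$$
\psi=1-\big(1-8d/(\delta L)\big)_+^2,\qquad d=\min(x,L+1-x).
$$
Then $0\le\psi\le1$ and $A\psi\le C/(\delta L)^2$. By (6),
$$
\frac{C}{(\delta L)^2}(w_*,S1)\ge(S\psi,Aw_*)\ge(S\psi,\kappa-\rho_*)\ge\big(\kappa-\tfrac{\delta}{4}-\zeta-o(1)\big)L^2 .
$$
If $\langle\zeta\rangle\le\zeta_c-\delta$, the left-hand side of (8) is therefore at least $c\delta^3L^2$. Hence $\langle a\rangle\ge c\delta^3L^2/\ell^{10}$, which implies (4). ∎

For the size exponents we need the deficit to hold throughout the profile. Fix $\delta\in(0,\frac12)$ and an integer $W$. Let $q_L$ be the stationary probability that some $W$ consecutive rings have mean density above $\zeta_c-\delta$. We speak of a *uniform deficit* if $q_L$ is negligible for some $\delta$ and $W$.

**Theorem 2.** For twisting, swapping and grinding there is an event $\Omega$, of probability at most $q_L$ plus a negligible term, such that
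$$
\Pr\big(u(i)>h,\ \text{not }\Omega\big)\le C\exp(-h^{1/8}) \tag{9}
$$
for every site $i$, every seed and every $h$. Under a uniform deficit, for every $n\ge1$,
$$
c_nL^{2n}\le\langle s^n\rangle,\ \langle a^n\rangle\le C_nL^{2n}, \tag{10}
$$
so that $D=D_a=2$ and $\tau=\tau_a=1$.

*Proof.* Let $\Omega$ be the event that some $W$ consecutive rings are too dense or that $\max u>L^{9/4}$. The latter has negligible probability by (A3). Continue the cylinder beyond its ends by empty rings, in which the avalanche makes no moves.

Take $m$ from Lemma 2 with $\varepsilon=\delta/2$. For large integers $h\le L^{9/4}$, let $b(h)$ be the least multiple of $4m$ with $b^{5/2}\ge2h$. For large $L$ it is below $L/2$. Choose a square of this side with $i$ in its core. Call $(i,h)$ *bad* if stabilising this square with inflow $h+b(h)$ uses some edge out of $i$ more than $h$ times.

Suppose the ring densities are as required. By (1), all cells have density at most $\zeta_c-\delta/2$ except with probability $Ce^{-cb}$. Lemma 2 then shows that $(i,h)$ is bad with probability at most $C\exp(-h^{2/15})$.

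Let $j(i)$ be the largest number of uses of an edge out of $i$ in the avalanche. Suppose that $j(i)>h$ and $(i,h)$ is not bad. By least action, some edge entering the square is used more than $h+b(h)$ times. So some $i'$ within distance $b(h)$ of $i$ has $j(i')>h+b(h)$.

Iterate this step. Outside $\Omega$, the iteration must stop at a bad pair $(i',h')$ with $h\le h'\le L^{9/4}$ and $|i'-i|_\infty\le h'$. The probability of this is at most
$$
C\sum_{h'\ge h}(2h'+1)^2\exp(-h'^{\,2/15}).
$$
Since $u\le4j$ and $2/15>1/8$, we obtain (9).

Under a uniform deficit, (9) gives $\langle u(i)^n\rangle\le C_n$. Minkowski's inequality yields $\langle s^n\rangle\le C_nL^{2n}$, and $a\le L^2$ holds trivially. By Cauchy–Schwarz,
$$
4\langle s\rangle^2\le\langle a\rangle\sum_i\langle u(i)^2\rangle ,
$$
so (2) gives $\langle a\rangle\ge cL^2$. Jensen's inequality supplies the remaining lower bounds. ∎

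**TABLE I.** Numerical exponents as tabulated in Ref. [7], and the values derived here.

| | periodic AMM, no operation | twisting | derived | condition |
|---|---|---|---|---|
| $D_a$ | 2.001(1) | 1.799(7) | 2 | mean deficit |
| $\tau_a$ | 1.378(2) | 1.104(11) | 1 | mean deficit |
| $D$ | 2.763(8) | 2.028(6) | 2 | uniform deficit |
| $\tau$ | 1.276(2) | 1.017(6) | 1 | uniform deficit |

### B. Probability density functions

Let $\mathcal P(s;L)$ be the size distribution. As $a\le L^2$, a bound $\langle a\rangle\ge pL^2$ implies
$$
\Pr(a\ge pL^2/2)\ge p/2. \tag{11}
$$
Under a mean deficit we may take $p=(\ln L)^{-41}$. Since $a\le2s+1$, this already excludes any bound $\mathcal P(s;L)\le Cs^{-\tau}$ with $\tau>1$. In particular, the tail $s^{-1.017}\mathcal G(s/L^{2.028})$ of Ref. [7], with bounded $\mathcal G$, is then not asymptotic. A uniform deficit gives more.

**Theorem 3.** Consider twisting, swapping or grinding under a uniform deficit.

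(a) A fraction at least $c$ of all avalanches has size and area at least $cL^2$.

(b) Simple scaling fails. There are no $\tau$, $D>0$, $s_0$ and bounded $\mathcal G$, continuous at zero, for which $\mathcal P(s;L)$ stays within constant factors of $s^{-\tau}\mathcal G(s/L^D)$ for all $s\ge s_0$.

(c) Size and area cannot follow power laws with $L$-independent amplitudes and exponents $1<\tau<\tau_a$ up to scales that diverge with $L$.

*Proof.* Part (a) follows from (10) and (11).

For (b), we first show that avalanches of any fixed even size keep a positive probability. Let $r_x$ be the density of ring $x$. Given these densities, $i=(x,y)$ is occupied and $i'=(x+1,y+1)$ is empty with probability $r_x(1-r_{x+1})+O(1/L)$.

Outside $\Omega$, each $x\le L-W$ is followed within $W$ steps by a first $x'$ with $r_{x'}\le1-\delta$. For this ring, $r_{x'-1}(1-r_{x'})\ge\delta(1-\delta)r_x$. Each $x'$ arises from at most $W$ values of $x$. Also $\langle\zeta\rangle=\Pr(s\ge1)\ge c$ by (a). So, with probability at least $c$, the seed is an occupied site $i$ whose partner $i'$ is empty.

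The two particles at $i$ may then hop together between $i$ and $(x+1,y)$ for $2k-1$ topplings, and finally split into $i$ and $i'$. This ends the avalanche, so
$$
\mathcal P(2k;L)\ge c\,16^{-2k}.
$$
Simple scaling would therefore require $\mathcal G(0)>0$. Letting $L\to\infty$ at fixed $s$, normalisation would force $\tau>1$. As $\mathcal G$ is bounded, this gives $\Pr(s\ge cL^2)\to0$, contradicting (a).

For (c), fix $\beta>0$ so small that $(1-\beta)(\tau_a-1)>\tau-1$. If $s\ge R$ and $a\le R^{1-\beta}$, some site within distance $R$ of the seed has $u>R^\beta$. By (9),
$$
\Pr(R\le s\le2R)\le\Pr(R^{1-\beta}<a\le4R+1)+CR^2e^{-R^{\beta/8}}+\Pr(\Omega).
$$
Let $L\to\infty$ at fixed $R$. The two power laws would give
$$
cR^{1-\tau}\le CR^{(1-\beta)(1-\tau_a)}+CR^2e^{-R^{\beta/8}},
$$
which is false for large $R$. ∎

## IV. DISCUSSION

### A. Exponents

Theorem 1 makes no scaling assumption. It shows that two conclusions of Ref. [7], a subcritical density and $D_a<2$, cannot both survive as $L\to\infty$. Either the density gap closes, or the measured area exponents are effective ones.

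Under a uniform deficit, the measured $D$ and $\tau$ lie close to their exact values. The ratio $\langle s\rangle/\langle a\rangle$, for which Ref. [7] obtained the exponent $0.38(2)$, is then bounded. By Theorem 3(c), the regime with the Manna exponents $\tau=1.273$ and $\tau_a=1.382$ ends at a bounded scale, so it cannot keep growing like $L^{0.72}$.

The evidence for the deficit is numerical. At $L=2049$, Ref. [7] reports a density of $0.71383(6)$ with twisting and $0.71652(6)$ without. We have not proved that this gap persists, and its uniform version has not been measured. Our constants are also far too large to predict where the asymptotic regime begins. The duration exponents remain undetermined.

### B. Role of correlations

The rearrangement enters the moment bounds only through the conservation of $\Pi z$ and through (1). Together these make every neighbourhood inherit the deficit of the profile. Lemma 2 then limits how often a site can topple, and the sum rule (2) must be met by area instead.

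We offer the following interpretation, which is heuristic. Removing the anti-correlations lets activity spread indefinitely at a density too low to sustain it locally. Large avalanches are then supercritical fronts on a subcritical substrate. Such shifts of the spreading threshold are known for other models with many absorbing states [15].

## V. CONCLUSION

We have related the scaling of the decorrelated AMM rigorously to its density. A mean deficit fixes $D_a=2$ and $\tau_a=1$ for all four operations. For twisting, swapping and grinding, a uniform deficit also fixes $D=2$ and $\tau=1$. It breaks simple scaling by placing finite weight both on avalanches of bounded size and on system-wide ones.

The remaining analytical problem is to prove the deficit. The most direct numerical test is to follow the density profile as $L$ grows.

## Appendix A: Estimates for the toppling dynamics

### 1. Fluctuations

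On a square of side $b$, standard random-walk estimates [16] give
$$
G(i,i)\le C\ln b,\qquad G1\le Cb^2,\qquad G(i,j)\ge cb^{-4}.
$$
The last follows from the lowest sine mode at times of order $b^2$. The first two also hold on the cylinder, with $b=L$. For $i$ in the core, $G1(i)\ge cb^2$ and $\sum_j|\nabla_jG(i,j)|\le Cb$.

Consider an admissible sequence whose moves are chosen from the past alone. A move from $X$ changes $(f,z)$ by $-Af(X)$ plus a centred term of range at most $2\max_{j\sim X}|f(j)-f(X)|$. Hoeffding's lemma and the exponential supermartingale give, for fixed $\lambda,t>0$,
$$
(f,z_{\rm end})=(f,z_{\rm start})-(Af,u)+N_f,\qquad |N_f|\le4\lambda u_{\max}(f,Af)+t/\lambda, \tag{A1}
$$
where the inequality holds with probability at least $1-2e^{-t}$.

Take $f=G(i,\cdot)$ and $\lambda=c/\ln b$. With probability at least $1-2b^2e^{-t}$, at every site
$$
|u-G(z_{\rm start}-z_{\rm end})|\le u_{\max}/4+Ct\ln b. \tag{A2}
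$$
For an avalanche on the cylinder this yields
$$
\Pr\big(u_{\max}>C(L^2+t\ln L)\big)\le2L^2e^{-t}. \tag{A3}
$$

An inflow $h$ adds the vector $4hA1$, and so adds $4h$ to $Gz_{\rm start}$. Let $h\le b^{5/2}$. Suppose that the configuration $z$ before the inflow, and $z_{\rm end}$, have at most two particles per site. Use (A2) with $t=\sqrt b$, and then (A1) with $\lambda=1/b$ and $t=\sqrt b$. This gives
$$
u=4h-G(z_{\rm end}-z)+O(b^{3/2}\ln b).
$$
The same martingale bound shows that the number $J$ of uses of each edge out of $i$ is $u(i)/4+O(b^{3/2})$.

If $z_{\rm end}$ is denser than $z$ by $\varepsilon$ in every cell, replacing $G(i,\cdot)$ by its cell averages gives $G(z_{\rm end}-z)\ge c\varepsilon b^2-Cb^2/m$ on the core. Hence there are $m$ and $\gamma>0$, depending on $\varepsilon$, such that for large $b$, with probability at least $1-e^{-b^{1/3}}$,
$$
z_{\rm end}\text{ denser than }z\text{ by }\varepsilon\text{ in every cell}\ \Longrightarrow\ J\le h-\gamma b^2\text{ on the core}. \tag{A4}
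$$

### 2. Filling and mixing

We use the exact sampling theorem of Ref. [8], which extends Ref. [17]: stabilising one particle per site, with independent fair parities, produces exactly $\pi_b$. The route of filling first and then randomising parities also appears in Ref. [9].

**Lemma A1.** Add a vector $f$ of particles to any state of a square of side $b$. Suppose $Gf\ge t\ge C_0b^2$ everywhere, with $C_0$ a large constant. Put $\epsilon=Cb^2e^{-ct/\ln b}$.

(i) With probability at least $1-\epsilon$, legal moves can leave exactly one particle on every site.

(ii) After stabilisation, any set $F$ of configurations has probability at most $2\pi_b(F)+\epsilon$.

*Proof.* Part (i) is the argument of Ref. [18]. Each occupied site keeps one resident. The other particles walk, one at a time, until they leave or reach a site without a resident, where they stop. Extend each stopped path by an independent walk.

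The number of extended paths hitting $i$ is a sum of independent indicators with mean at least $t/G(i,i)$. The extensions start at distinct sites. The number of them hitting $i$ is thus dominated by such a sum with mean $G1(i)/G(i,i)\le Cb^2/G(i,i)$. If $i$ stays vacant, the first number cannot exceed the second. Chernoff bounds give (i).

For (ii), assign each added particle independently to one of five groups. The first group fills the square as in (i). The other four then walk out legally, and we associate each with a lattice direction $e$.

From the paths of group $e$, erase every return trip $i\to i+e\to i$ with $i$ on the even sublattice and $i+e$ in the square. Given the remaining paths, the numbers of trips erased at successive visits are independent geometric variables of ratio $1/16$. The parity of their total at $i$ has bias $(15/17)^v$, where $v$ is at least the number of walkers in the group that hit $i$. The mean of this bias is at most $e^{-ct/\ln b}$.

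Each trip flips the parities at both ends of its edge. Up to an error $\epsilon$ in total variation, every edge therefore receives an independent fair flip. These flips generate all parity vectors of even weight. The law of the parities is thus at most twice the uniform law, and exact sampling gives (ii). ∎

### 3. Subcritical patterns

**Lemma A2.** Let $\eta$ be a fixed periodic pattern of zeros and ones with density below $\zeta_c$. For large $\ell$ and any parities, stabilising $\eta$ in a square $V$ of side $\ell$ gives
$$
\Pr(u_{\max}>\ell^{7/4})\le e^{-\ell^{4/3}}.
$$

*Proof.* We first show that $u_{\max}\le\ell^{1/3}$ with probability tending to one, uniformly in the parities. The path counting adapts the pinning argument of Ref. [19].

Let $3\varepsilon$ be the gap between $\zeta_c$ and the density of $\eta$, and take $m,\gamma$ from (A4). Choose $b\sim\ell^{1/8}$ divisible by $4m$, and put $H=\lfloor\gamma b^2\rfloor$ and $K=\lceil\ln^2\ell\rceil$. Tile the plane by squares $Q$ of side $b/2$, each the core of a square $B(Q)$.

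Stabilise $\eta$ in $B(Q)$ with inflow $kH$. Call $(Q,k)$ *sparse* if some cell ends with density below $\zeta_c-\varepsilon$. By (A4), with probability tending to one, every non-sparse pair with $k\le K$ and $Q$ meeting $V$ has $J\le(k-1)H$ on $Q$. We work on this event.

Fix an integer $M$, independent of $b$, with $4MH\ge C_0b^2$. By Lemma A1(ii) and (3), given the history of $B(Q)$ up to level $k-M$, the pair $(Q,k)$ is sparse with probability at most $\theta$, where $\theta\to0$ as $b\to\infty$. Disjoint squares are independent. Sort the pairs by tile position modulo two in each direction and by level modulo $M$. It follows that any $n$ distinct pairs with $k\ge M$ are all sparse with probability at most $\theta^{n/(4M)}$.

In the stabilisation of $V$, let $T(Q,k)$ be the first time at which an edge starting in $Q$ has been used more than $kH$ times. If this time is finite, then $T(Q,k-1)<T(Q,k)$. If in addition $(Q,k+1)$ is not sparse, least action gives one of the eight neighbouring tiles $Q'$ with $T(Q',k+1)<T(Q,k)$.

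Suppose level $K-1$ is reached, and start at the tile that reaches it first. Step down to $(Q,k-1)$ when $(Q,k+1)$ is sparse, and otherwise up to $(Q',k+1)$. Times decrease strictly, so the path is self-avoiding and never returns to level $K-1$. Stop it at level $M$.

The path has $n\ge K-1-M$ steps, at least half of them downwards. The probability that such a path exists is at most
$$
\ell^2\sum_{n\ge K-1-M}9^n\theta^{n/(8M)}\longrightarrow0 .
$$
If there is no such path, then $u_{\max}\le4KH\le\ell^{1/3}$.

We now amplify this estimate. In a *round*, apply an inflow $h=\lceil\ell^{1/3}\rceil$ to $V$ and walk the added particles out by admissible moves, which restores $\eta$. By (A2), $n$ rounds make between $nh$ and $7nh$ moves at every site, except with probability $2\ell^2e^{-cnh/\ln\ell}$.

Call a round *successful* if stabilising $\eta$ instead, from the parities and stack positions at its start, would read no more directions at any site than the round does. Success is decided by the directions read in that round. By the first part, it has conditional probability at least $1/2$ given the earlier rounds.

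If one of the first $n$ rounds succeeds, the preceding rounds and that stabilisation form an admissible stabilising sequence. Least action then bounds $u$ by the moves of the $n$ rounds. Take $n=\lfloor\ell^{7/4}/(7h)\rfloor$, which is of order $\ell^{17/12}$. The failure probability is at most
$$
2^{-n}+2\ell^2e^{-c\ell^{7/4}/\ln\ell}\le e^{-\ell^{4/3}}. \qquad ∎
$$

### 4. Proofs of Lemmas 1 and 2

Choose a periodic $\eta$ with density in $(\zeta_c-\varepsilon/2,\zeta_c)$. If $\zeta_c=0$ there is nothing to prove. Both proofs use the same admissible stabilising sequence: fill the square by Lemma A1(i), walk out the residents of sites where $\eta=0$, and stabilise $\eta$.

*Lemma 2.* The inflow gives $Gf=4h\ge b^{9/4}$, so Lemma A1(i) applies. By (A4), with $\varepsilon/3$ in place of $\varepsilon$, the first two stages use each edge starting in the core at most $h-\gamma b^2$ times. By Lemma A2, the last stage adds at most $b^{7/4}$. The total is below $h-b$, and the failure probabilities sum to at most $Ce^{-b^{1/3}}$. Least action completes the proof. ∎

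*Lemma 1.* Fix an $\ell\times\ell$ square $B$. While at most $\ell^7$ particles have entered it, least action and (A2), with inflow $\ell^7$ and $t=\ell$, bound its moves by $C\ell^9<\ell^{10}$. This fails only with negligible probability.

Now fix a vector $f$ of more than $\ell^7$ entering particles. Then $Gf\ge c\ell^3$, so the three-stage sequence applies. Its last stage has $u_{\max}\le\ell^{7/4}$ by Lemma A2.

Take a smooth cutoff $0\le\varphi\le1$ that vanishes outside $B$ and equals one at distance more than $\varepsilon\ell/10$ from its boundary, with $|A\varphi|\le C/\ell^2$. Apply (A1) to the last stage with this function, $\lambda=1$ and $t=\ell^{3/2}$. The number of particles retained is at least
$$
(\varphi,\eta)-C\ell^{7/4}\ge(\zeta_c-\varepsilon)\ell^2 .
$$
The total failure probability is at most $2e^{-\ell^{4/3}}$. By least action, no legal sequence with entering vector $f$ expels more particles. So $B$ has at least this density whenever the particles that have entered it so far are given by $f$.

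The actual entering vector depends on the avalanche, so we sum over all possibilities, as Ref. [10] does in one dimension. It has at most $4\ell$ entries. By (A3), each is at most $L^3$ outside an event of negligible probability. Summing over squares and vectors gives the bound
$$
CL^2(L^3+1)^{4\ell}e^{-\ell^{4/3}},
$$
which is negligible because $\ell^{1/3}\ge(\ln L)^{4/3}$. ∎
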